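# An exact sum rule for thermodynamic scaling, and string anisotropy, in genuinely rotating holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** When rotation is introduced in holographic QCD by a boost, the grand potential obeys $\Omega(T,\mu,\omega)=\Omega_0(\gamma T,\gamma\mu)$. We determine what replaces this law when the plasma carries vorticity. We use fully backreacted equal-spin black holes of a general Einstein–Maxwell–dilaton theory, whose large-radius limit is the boosted background. They satisfy an exact sum rule in which the violation of scaling is a single radial integral. This integral is positive for all neutral solutions, and for all charged solutions with a timelike horizon generator. The scaling law therefore becomes a bound, $\Omega_0(\gamma T,\gamma\mu)\le\Omega(T,\mu,\omega)\le\Omega_0(T,\mu)$. Rotation lowers every Hawking–Page transition temperature in this class, but always by less than the boost predicts. We give the first correction to scaling in closed form at any velocity and density. In the string sector, corotating pairs obey the scaling law in the boost limit, and true rotation breaks it anisotropically. For every neutral solution, the effective tension and both critical electric fields are smaller along the flow than across it, and longitudinal strings deconfine first. The same ordering holds at finite density at the first order beyond the boost limit.

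## 1 Introduction

The quark–gluon plasma formed in noncentral heavy-ion collisions has a large vorticity [1], and its effect on deconfinement is unsettled. Most models find that rotation lowers the transition temperature, while lattice simulations find that it raises it [2].

In nonconformal holographic models, rotation is usually introduced by boosting a static black brane along a circle of radius $l$, with velocity $v=\omega l$ [3]. Shahkarami and Charmchi [4] applied this construction to the Einstein–Maxwell–dilaton (EMD) model of [5]. They found that its thermodynamics is fixed by
$$
\Omega(T,\mu,\omega)=\Omega_0(\gamma T,\gamma\mu),\qquad \gamma=(1-v^2)^{-1/2},\tag{1}
$$
and that their string observables obey no such relation. A boosted brane has no vorticity, so this leaves open how much of (1) survives in a rotating plasma. The backreacted model of [6] goes beyond the boost, but it uses a near-axis ansatz and a dilaton whose $\omega$ dependence is fitted.

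Genuine rotation has been studied mainly with the Myers–Perry–AdS solution [7], which describes a conformal plasma on $S^3$. Its large-horizon limit obeys ideal fluid mechanics [8]. Braga and Ferreira [9,10] showed that, for equal spins, its Hawking–Page temperature falls in the static frame and rises in the corotating frame. Heavy-quark observables in both frames were computed numerically in [11], and critical electric fields were treated in [12]. These results rely on the explicit conformal metric.

In the present work we treat genuine rotation for an arbitrary dilaton potential and gauge coupling, without solving the field equations. We keep the equal-spin setting, in which every fluid element moves at the same speed $v$. Our main result is the sum rule (21), which holds at every $l$ and $v$. It turns (1) into the bound (24) and shows that the frame reversal of [9] is independent of conformal symmetry. The same equations order the string observables.

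The method is a matrix Noether current of the kind familiar from Kaluza–Klein reduction [13] and planar holography [14]. On the sphere this current is not conserved, and our results come from controlling the sign of its source.

Section 2 introduces the geometry and the current. Section 3 treats the thermodynamics, and Sec. 4 treats strings and the Schwinger effect. Section 5 summarizes the results and their limits.

## 2 Rotating Einstein–Maxwell–dilaton background

### 2.1 Static background and its boost

We take
$$
S=\frac1{16\pi G_5}\int d^5x\sqrt{-g}\left[R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14f(\phi)F^2\right].\tag{2}
$$
The functions $V$ and $f>0$ are arbitrary, except that the solutions have an AdS boundary of unit radius on which $f\to1$. A static brane with temperature $T_0$ and chemical potential $\mu_0$ is
$$
ds^2=b_0^2\left[-G\,dt_0^2+dx_1^2+dx_2^2+dx_0^2+\frac{dz^2}{G}\right],\qquad A=-m(z)\,dt_0,\tag{3}
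$$
with $m(0)=0$ and $m(z_h)=\mu_0$. In the notation of [4], $b_0=e^{A_e}/z$. Two of the field equations are
$$
\partial_z(b_0^3\partial_zG)=fb_0(\partial_zm)^2,\qquad \partial_z^2\,b_0^{-1}=\frac{(\partial_z\phi)^2}{6b_0}.\tag{4}
$$
Since $\partial_zG<0$ at the horizon, the first gives $\partial_zG<0$ throughout, so $0\le G\le1$. The boost construction sets $t_0=\gamma(t-vx_3)$ and $x_0=\gamma(x_3-vt)$, with $x_3=l\theta$. It has $T_0=\gamma T$ and $\mu_0=\gamma\mu$.

### 2.2 Rotating geometry

Let $e_1,e_2,e_3$ be orthonormal left-invariant one-forms on a sphere $S^3$ of radius $l$ and volume $\mathcal V=2\pi^2l^3$. They satisfy $de_3=(2/l)\,e_1\wedge e_2$ and its cyclic permutations. The vector $\partial_3$ dual to $e_3$ generates the Hopf circles, which have radius $l$. Black holes with equal spins in the two rotation planes have the form
$$
ds^2=-N^2dt^2+dr^2+b^2(e_1^2+e_2^2)+h^2(e_3-w\,dt)^2,\qquad A=A_t\,dt+A_3\,e_3 .\tag{5}
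$$
All fields depend only on $r$, and a prime denotes $d/dr$.

We impose the standard boundary conditions. At the horizon $r=0$ we have $N=2\pi Tr+O(r^3)$ with $T>0$, and the other fields are smooth and even in $r$. As $r\to\infty$, the dilaton source is fixed, $b$ grows as $e^r$, and
$$
N/b\to1,\quad h/b\to1,\quad (\ln N/h)'\to0,\quad w\to0,\quad A_\alpha,A_\alpha'=O(b^{-2}).
$$
Here and below, Greek indices take the values $t,3$.

The horizon generator is $\chi=\partial_t+v\,\partial_3$, where $v=w(0)=\omega l$. We take $0<v<1$. The boundary plasma flows along the Hopf circles, with a vorticity vector of magnitude $2\gamma\omega$ parallel to the flow. We define
$$
W=Nhb^2,\qquad k=\frac{4W}{l^2b^4},\qquad U=-\chi^2=N^2-h^2(v-w)^2,\qquad X=\chi\cdot\partial_3=h^2(v-w).\tag{6}
$$

The radius $l$ enters the field equations only through terms of order $l^{-2}$. For $l\to\infty$ at fixed $v$ they are solved by the boosted brane, for which
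$$
\begin{gathered}
b=b_0,\quad W\,dr=b_0^5|dz|,\quad h^2=\gamma^2b_0^2(1-v^2G),\quad h^2w=\gamma^2v\,b_0^2(1-G),\\
U=b_0^2G/\gamma^2,\quad X=v\,b_0^2G,\quad A_t=-\gamma m,\quad A_3=\gamma v\,m .
\end{gathered}\tag{7}
$$
Thus the background of [3,4] is the large-radius limit of (5). Statements "at large $l$" refer to families that approach (7) with a regular expansion in $l^{-2}$. All other statements are exact.

### 2.3 Radial current

Let $g_{\alpha\beta}$ be the metric in the $(dt,e_3)$ block. Its inverse has $g^{tt}=-1/N^2$, $g^{t3}=-w/N^2$ and $g^{33}=1/h^2-w^2/N^2$. The Kaluza–Klein formulas for the Hopf fibration give
$$
2WR^\alpha{}_\beta=-(Wg^{\alpha\nu}g'_{\nu\beta})'+k\,\delta^\alpha_3g_{3\beta},\qquad
2WR^1{}_1=-(2Wb'/b)'+k(2b^2-h^2).\tag{8}
$$
Put $\Pi^\alpha=Wfg^{\alpha\beta}A'_\beta$ and $\Theta=V/3-fF^2/12$. The Maxwell equations and the corresponding Einstein equations are
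$$
(\Pi^\alpha)'=\delta^\alpha_3\,kfA_3,\qquad
2WR^\alpha{}_\beta=2W\Theta\,\delta^\alpha_\beta+\Pi^\alpha A'_\beta,\qquad
2WR^1{}_1=2W\Theta+kfA_3^2 .\tag{9}
$$
We now form the current
$$
\mathcal J^\alpha{}_\beta=Wg^{\alpha\nu}g'_{\nu\beta}-2\delta^\alpha_\beta\,Wb'/b+\Pi^\alpha A_\beta .\tag{10}
$$
The quantity $\Theta$, and with it the dilaton potential, cancels from its derivative:
$$
(\mathcal J^\alpha{}_\beta)'=k\left[\delta^\alpha_3\,(g_{3\beta}+fA_3A_\beta)+\delta^\alpha_\beta\,(h^2-2b^2+fA_3^2)\right].\tag{11}
$$

Both $q=-\Pi^t$ and $j=-\mathcal J^t{}_3$ are constant. Writing out (10), and setting $Y=j-qA_3$, we find
$$
w'=-\frac{N^2Y}{Wh^2},\qquad \Pi^3=\frac{Wf}{h^2}A_3'-qw,\tag{12}
$$
$$
\mathcal J^3{}_t=W\left[2w\,(\ln N/h)'-w'\right]+w^2Y+\Pi^3A_t,\qquad
\mathcal J^3{}_3=2W(\ln h/b)'-wY+\Pi^3A_3 .\tag{13}
$$

We also need two components in the corotating coframe $(dt,\,e_3-v\,dt)$. There the metric block has entries $(-U,X,h^2)$, and $Uh^2+X^2=N^2h^2$. Define $A_\chi=A_t+vA_3$ and $\tilde\Pi=\Pi^3+qv=\int_0^rkfA_3\,dr$. The two components are
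$$
I_1=\frac{W(UX'-XU')}{N^2h^2}+\tilde\Pi A_\chi=\int_0^rk\,(X+fA_3A_\chi)\,dr,\tag{14}
$$
$$
I_2=\frac{W\left[XX'+U(h^2)'\right]}{N^2h^2}-\frac{2Wb'}{b}+\tilde\Pi A_3=2\int_0^rk\,(h^2-b^2+fA_3^2)\,dr .\tag{15}
$$
The integral forms follow from (11), because both components vanish at $r=0$.

### 2.4 Signs of the fields

We use the following minimum principle. Suppose that $(Py')'=k\Phi$, where $P>0$ for $r>0$, $Py'$ vanishes at $r=0$, and $\Phi$ is continuous on $[0,\infty)$. Suppose also that $y(\infty)\ge0$ and that $\Phi<0$ wherever $y\le0$. Then $y>0$ everywhere.

Indeed, if not, $y$ attains a nonpositive minimum at some finite $r_1\ge0$. At that point $Py'=0$, and $\Phi<0$ nearby. Hence $y$ decreases just beyond $r_1$, which is a contradiction.

**(a) Frame dragging is monotonic.** Take $P=Wf/h^2$ and $\lambda=q^2l^2/(4fh^4)$. Equations (9) and (12) give
$$
(PY')'=kf\left[(1+\lambda)Y-j\right],\qquad
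\left(P(qA_3)'\right)'=kf\left[(1+\lambda)\,qA_3-\lambda j\right].\tag{16}
$$
If $j>0$, the principle gives $Y>0$, and also $qA_3>0$ when $q\ne0$. By (12), $w$ then decreases strictly from $v$ to $0$.

If $j<0$, the same argument applied to $-Y$ gives $v<0$. If $j=0$, multiplying the first equation by $Y$ and integrating gives $Y=0$, so $v=0$. Our choice $v>0$ therefore implies
$$
j>0,\qquad 0<w<v,\qquad X>0\qquad(r>0).\tag{17}
$$
For $q=0$, the same integration applied to $(PA_3')'=kfA_3$ gives $A_3=0$, and then $A_t=0$. We call these solutions *neutral*.

**(b) For neutral solutions, $\chi$ is timelike.** By (14) and (17), $I_1>0$. Hence $U/X$ decreases strictly toward its boundary value, and
$$
\frac UX>\frac{1-v^2}{v}>0 .\tag{18}
$$

**(c) For neutral solutions, $h>b$.** Equations (11)–(13) give
$$
\left(W(\ln h/b)'\right)'=k\left[h^2-b^2-\frac{j^2l^2}{8h^4}\right].
$$
The principle applies to $y=\ln(h/b)$.

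**(d) For charged solutions with timelike $\chi$, $A_tA_3<0$.** Here we assume $U>0$ outside the horizon. This is the Hawking–Reall condition for thermal equilibrium with corotating radiation [15].

By charge conjugation we may take $q>0$. Then $A_3>0$ and $\tilde\Pi>0$. Lowering the index on $\Pi^\alpha=-q\chi^\alpha+\tilde\Pi\,\delta^\alpha_3$ gives
$$
WfA_\chi'=qU+X\tilde\Pi>0 .
$$
Since $A_\chi(\infty)=0$, we have $A_\chi<0$. Therefore $A_t=A_\chi-vA_3<0$.

We call a solution *admissible* if $\chi$ is timelike outside the horizon. By (b), every neutral solution is admissible.

## 3 Thermodynamics of the rotating plasma

### 3.1 Thermodynamic quantities and the sum rule

The entropy, charge, total angular momentum and chemical potential are
$$
S=\frac{\mathcal V\,b^2h}{4G_5}\bigg|_{r=0},\qquad Q=\frac{\mathcal Vq}{16\pi G_5},\qquad J=\frac{\mathcal V\,l\,j}{16\pi G_5},\qquad \mu=-A_\chi(0).\tag{19}
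$$
For a fixed action and fixed boundary sources, they obey the first law $d\Omega=-S\,dT-Q\,d\mu-J\,d\omega$ [16].

We integrate the component
$$
(\mathcal J^3{}_t)'=-k\,(h^2w-fA_tA_3)
$$
of (11) from the horizon to the boundary. The endpoint values follow from (13).

At infinity, (12) gives $-Ww'\to j$ and shows that $Ww$ is bounded. The quantity $\Pi^3$ is also bounded, and $A_t\to0$. Hence $\mathcal J^3{}_t(\infty)=j$.

At the horizon, $W=0$, $WN'/N=2\pi Tb^2h$ and $\Pi^3=-qv$. Hence
$$
\mathcal J^3{}_t(0)=4\pi Tv\,b^2h+v^2(j-qA_3)-qvA_t=v\,(4\pi Tb^2h+\mu q)+v^2j .\tag{20}
$$
Subtracting the two values and using (19), we obtain the sum rule
$$
\boxed{\;J=\gamma^2\omega l^2\,(TS+\mu Q)-\gamma^2l\,\mathcal D,\qquad
\mathcal D=\frac{\mathcal V}{4\pi G_5l^2}\int_0^\infty\frac{Nh}{b^2}\left(h^2w-fA_tA_3\right)dr .\;}\tag{21}
$$
The integrand is $O(b^{-2})$, so no subtraction is needed.

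By (17) and (d), $\mathcal D>0$ for every admissible solution. The moment of inertia is therefore positive and smaller than that of the boosted fluid:
$$
0<J/\omega<\gamma^2l^2\,(TS+\mu Q).\tag{22}
$$

As a check, consider Myers–Perry–AdS with $l=1$, in units $\mathcal V=16\pi G_5$. With $\rho=b$ as radial coordinate, it has $W\,dr=\rho^3d\rho$ and $h^2w=2Ma/\rho^2$. Define $\eta=1+\rho_+^{-2}$ and $C=\rho_+^4/(1-a^2\eta)$. Its known thermodynamic data are
$$
v=a\eta,\qquad 2M=\eta C,\qquad J=4vC,\qquad TS=2(1+\eta-2v^2)C .
$$
The integral in (21) gives $\mathcal D=4Ma/\rho_+^2=2v(\eta-1)C$. This equals $vTS-(1-v^2)J$, as required.

### 3.2 Phase boundaries and scaling properties

Vary $v$ at fixed $T_0=\gamma T$ and $\mu_0=\gamma\mu$. Then $dT/dv=-\gamma^2vT$, and likewise for $\mu$. The first law and (21) give $d\Omega/dv=\gamma^2\mathcal D$. Along any branch that extends to $v=0$,
$$
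\Omega(T,\mu,\omega)=\Omega_0(\gamma T,\gamma\mu)+\int_0^v\frac{\mathcal D(T_0,\mu_0,\bar v)}{1-\bar v^2}\,d\bar v .\tag{23}
$$
Here $\Omega_0$ is the static grand potential on the same sphere. Equation (23) is the exact form of the scaling law (1), and $\mathcal D$ measures its violation.

At fixed $T$ and $\mu$ we also have $\partial_\omega\Omega=-J<0$. For admissible solutions it follows that
$$
\boxed{\;\Omega_0(\gamma T,\gamma\mu)\le\Omega(T,\mu,\omega)\le\Omega_0(T,\mu),\;}\tag{24}
$$
with strict inequalities on black-hole branches. In the horizonless thermal gas, $S=Q=J=0$ at this order in $G_5$, and we set $\mathcal D=0$. The integration also passes through first-order transitions, because the equilibrium potential is continuous there. Thus (24) holds for the equilibrium potential built from these phases.

Now consider a first-order line, and let $\Delta$ denote the jump from the low-entropy to the high-entropy phase. Equating the differentials of $\Omega$ in the two phases gives
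$$
\left(\frac{\partial T_c}{\partial\omega}\right)_\mu=-\frac{\Delta J}{\Delta S},\qquad
\left(\frac{\partial(\gamma T_c)}{\partial v}\right)_{\gamma\mu}=\gamma^3\,\frac{\Delta\mathcal D}{\Delta S}.\tag{25}
$$
For a Hawking–Page transition the jumps are the black-hole values, which are all positive. Following the transition back to $v=0$, we obtain
$$
\boxed{\;\frac{T_c(\gamma\mu,0)}{\gamma}<T_c(\mu,\omega)<T_c(\mu,0).\;}\tag{26}
$$
The left side is the boost prediction. So, whatever $V$ and $f$ are, the static-frame temperature falls and the corotating temperature $\gamma T_c$ rises. The conformal result $T_c(\omega)/T_c(0)=(1+2/\gamma)/3$ of [9,10] is one instance of (26).

### 3.3 The first correction to the boost

At large $l$, the factor $l^{-2}$ in (21) lets us evaluate $\mathcal D$ on the boosted brane (7). This gives
$$
\frac{\mathcal D}{\mathcal V}=\frac{\gamma^2v\,K}{4\pi G_5l^2},\qquad
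K(T_0,\mu_0)=\int_0^{z_h}\left[b_0^3(1-G)+fb_0m^2\right]dz>0 .\tag{27}
$$
We insert this in (23) and (25), using $\int_0^v\bar v\,(1-\bar v^2)^{-2}d\bar v=\gamma^2v^2/2$. At any fixed $v<1$, and up to $O(l^{-4})$,
$$
\frac{\Omega(T,\mu,\omega)-\Omega_0(\gamma T,\gamma\mu)}{\mathcal V}=\frac{\gamma^2\omega^2K}{8\pi G_5},\qquad
\gamma T_c(\mu,\omega)-T_c(\gamma\mu,0)=\frac{\gamma^2\omega^2}{8\pi G_5}\frac{\Delta K}{\Delta s}.\tag{28}
$$
Here $s=b_0^3(z_h)/4G_5$ is the static entropy density. Both corrections are determined by the static solution alone.

In the hydrostatic expansion of [17], (28) identifies the vorticity susceptibility as $f_3=-K/(32\pi G_5)$. For Reissner–Nordström–AdS with $16\pi G_5=f=1$, the integral gives $K=1/(2z_h^2)+\mu_0^2/3$. Hence
$$
f_3=-\tfrac14\pi^2T_0^2-\tfrac14\mu_0^2+O(\mu_0^4).
$$
This agrees with the numerical fit $-\tfrac14\pi^2T_0^2-0.2489\,\mu_0^2$ of [18], whose model also contains a Chern–Simons term.

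At zero density, $K$ has a sharp lower bound. Put $u=1/b_0$, $I(z)=\int_0^zu^3dz$ and $y=I/u^3$. Equation (4) gives $1-G=I/I_h$ and $y_h=1/(4\pi T_0)$, where the subscript $h$ denotes the value at $z_h$. It also shows that $\partial_zu$ is positive and nondecreasing. Therefore $I\ge u^4/(4\partial_zu)$, and
$$
\partial_zy=1-\frac{3I\,\partial_zu}{u^4}\le\frac14 .
$$
It follows that
$$
K=\frac1{I_h}\int_0^{z_h}y\,dz\ \ge\ \frac4{I_h}\int_0^{z_h}y\,\partial_zy\,dz=\frac{2y_h}{u_h^3}=\frac{2G_5\,s}{\pi T_0},\tag{29}
$$
with equality only for a constant dilaton. The first correction in (28) is thus at least $\gamma^2\omega^2s/(4\pi^2T_0)$. Per unit entropy and at given temperature, the conformal plasma violates scaling the least.

In the model of [4,5] the transition joins two black branes with the same function $b_0(z)$. At $\mu_0=0$, (29) gives
$$
\frac{dK}{dz_h}=\frac{y_h-Ku_h^3}{I_h}\le-\frac{y_h}{I_h}<0 .
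$$
Since $s$ also decreases with $z_h$, we have $\Delta K/\Delta s>0$ in that model. Reading this as a rise of $\gamma T_c$ requires the first law. That model imposes the first law rather than deriving it, because its reconstructed potential depends on the state.

## 4 String probes and the Schwinger effect

### 4.1 String configuration and effective string tension

The string-frame metric is $e^{\sqrt{2/3}\,\phi}g$. A corotating string has a worldsheet invariant under $\chi$. Its Nambu–Goto energy is a weighted length in the space of orbits of $\chi$ [19]:
$$
\mathcal E=T_F\int e^{\sqrt{2/3}\,\phi}\sqrt U\,d\ell,\qquad
d\ell^2=dr^2+b^2(e_1^2+e_2^2)+\frac{N^2h^2}{U}\,e_3^2 .
$$
We consider pairs separated along a Hopf circle ($\parallel$) or along a great circle orthogonal to the flow ($\perp$). Each circle is the fixed set of an isometry of $d\ell^2$ at every $r$. The string can therefore be restricted consistently to the surface above that circle.

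We use the units of comoving boundary observers. The energy is then $\gamma\mathcal E$, and the length element is $dx=\gamma e_3$ or $dx=e_1$. In these units the energy is
$$
T_F\int\sqrt{\sigma_i^2\,dx^2+n^2dr^2},\qquad n=\sigma_\perp/b,\tag{30}
$$
with effective tensions
$$
\sigma_\parallel=e^{\sqrt{2/3}\,\phi}Nh,\qquad \sigma_\perp=\gamma\,e^{\sqrt{2/3}\,\phi}\,b\sqrt U .\tag{31}
$$

On the boosted brane (7), both tensions equal $e^{\sqrt{2/3}\,\phi}b_0^2\sqrt G$. This is the static tension at $(\gamma T,\gamma\mu)$, and (30) is the static energy functional. In the boost limit, corotating strings therefore obey the same scaling as the thermodynamics.

The violation found in [4] has a different origin. The worldsheet used there is invariant under $\partial_t$ rather than $\chi$, so the pair moves through the plasma at speed $v$, as in the hot-wind problem [20]. The importance of this choice of frame was emphasized in [11]. The tension of such a pair is $\sigma_{\rm st}=e^{\sqrt{2/3}\,\phi}b\sqrt{-g_{tt}}$. For neutral solutions, (17) and (18) give the exact comparison
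$$
-g_{tt}=U+h^2v(v-2w)<U+vX<\gamma^2U .
$$
Thus $\sigma_{\rm st}<\sigma_\perp$ wherever the static pair exists.

We now compare the two corotating orientations through $\zeta=\sigma_\parallel/\sigma_\perp$, which tends to $1$ at the boundary. Differentiating $N^2h^2=Uh^2+X^2$ gives
$$
2(\ln\zeta)'=\frac{U(h^2)'+2XX'-X^2U'/U}{N^2h^2}-\frac{2b'}{b}.
$$
Comparison with (14) and (15) yields the exact identity
$$
2W(\ln\zeta)'=I_2+\frac XU\,I_1-\tilde\Pi\left(A_3+\frac XU\,A_\chi\right).\tag{32}
$$
For a neutral solution the last term is absent. Moreover, $I_1>0$ by (17), $I_2>0$ by (c), and $U>0$ by (b). For every $V$, $l$ and $0<v<1$ we conclude that
$$
\boxed{\;\zeta'>0\quad\text{and}\quad\sigma_\parallel<\sigma_\perp\quad\text{at every }r>0 .\;}\tag{33}
$$

At finite density we evaluate (32) at large $l$. On (7) we have $X/U=\gamma^2v$, so the last bracket vanishes. The remaining terms integrate to
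$$
\ln\zeta(z)=-2\gamma^2\omega^2\int_0^z\frac{dz_1}{b_0^3G}\int_{z_1}^{z_h}\left[b_0^3(2-G)+fb_0m^2\right]dz_2+O(l^{-4}).\tag{34}
$$
The integrand is positive, so (33) holds at this order for every $\mu$.

For the neutral conformal brane, (34) reduces to $\ln\zeta=-\gamma^2\omega^2z^2/2$, independently of temperature. This shows that part of the anisotropy comes from motion on the curved boundary. The general formula also includes the effects of the running dilaton and the charge.

### 4.2 Infrared wall and phase structure

The results of this subsection and the next follow from (33). They are exact for neutral solutions and hold at order $l^{-2}$ for charged ones.

As in [4], we say that strings are confined when the effective tension has a local minimum outside the horizon, called the infrared wall. The tensions vanish at the horizon and increase near the boundary. A wall therefore exists when $\sigma_i'<0$ somewhere. The outermost wall lies at
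$$
r_i=\sup\{r:\sigma_i'(r)<0\}.
$$

At any zero of $\sigma_\parallel'$, Eq. (33) gives
$$
(\ln\sigma_\perp)'=-(\ln\zeta)'<0 .\tag{35}
$$
A longitudinal wall thus forces a transverse wall closer to the boundary, $r_\perp>r_\parallel$.

Suppose now that the longitudinal wall disappears continuously, through a degenerate zero of $\sigma_\parallel'$. The inequality (35) is strict at that point, so the transverse wall survives in an open range of parameters beyond it. The single confinement line of corotating strings in the boost limit therefore splits in two. Between the two lines, transverse pairs are confined and longitudinal pairs are not. The opposite order cannot occur.

### 4.3 Critical fields and the potential barrier

In the potential analysis [21], the string ends on a probe brane at $r_0$, which we place outside the walls. For a comoving electric field $E$ along the pair, the total potential is $V_i(L)-EL$. Here $V_i(L)$ is the infimum of (30) at separation $L$.

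The catastrophic critical field is $E_c^i=T_F\sigma_i(r_0)$. It agrees with the Dirac–Born–Infeld value for a field that is purely electric in the observer's frame [12]. The confining critical field is $E_s^i=T_F\sigma_i(r_i)$.

The first ratio is simply $E_c^\parallel/E_c^\perp=\zeta(r_0)$. For the second, note that $\sigma_\parallel$ is nondecreasing beyond $r_\parallel$. When both walls exist, this gives
$$
\sigma_\parallel(r_\parallel)\le\sigma_\parallel(r_\perp)<\sigma_\perp(r_\perp).
$$
Finally, the coefficient $n$ in (30) is the same for both orientations. Every string profile therefore costs no more energy in the longitudinal orientation than in the transverse one. Altogether,
$$
\boxed{\;E_c^\parallel<E_c^\perp,\qquad E_s^\parallel<E_s^\perp,\qquad V_\parallel(L)\le V_\perp(L).\;}\tag{36}
$$
The last inequality is strict whenever the transverse minimum is attained by a connected string. At any given field strength, the longitudinal barrier lies below the transverse one.

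At large $l$, the two ratios of critical fields are given by (34), evaluated at the probe brane and at the static wall respectively. The displacement of a nondegenerate wall does not contribute at this order, because the tension is stationary there.

## 5 Summary and discussion

We have extended the scaling law of the boost construction to genuinely rotating, fully backreacted EMD black holes. The exact relation is (23), and its correction term is the integral $\mathcal D$ in the sum rule (21). Positivity of $\mathcal D$ makes the boost result a lower bound on the grand potential and on the Hawking–Page temperature. The frame reversal known for Myers–Perry–AdS therefore holds for every dilaton potential.

The contrast between the thermodynamic and string sectors found in [4] also changes. For corotating probes, both sectors scale in the boost limit and both depart from scaling at order $\gamma^2\omega^2$. Equations (28) and (34) give the thermodynamic correction and the string anisotropy in terms of the static background. For neutral solutions, the signs of both effects are fixed to all orders.

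These results have the following limits.

- They constrain the solutions of the form (5). We have not proved that such solutions exist for every $V$ and $f$, or that they dominate over less symmetric ones.
- At finite density, the sum rule is unconditional, but our proof that $\mathcal D>0$ assumes a timelike horizon generator. The string inequalities at finite density are established only at order $l^{-2}$.
- For a transition between two black holes, (25) is exact, but we have not fixed the sign of $\Delta\mathcal D$ in general.
- The flow is homogeneous and lives on $S^3$. The rise of $\gamma T_c$ does not by itself explain lattice results for a rotating cylinder.

A natural next step is to look for an analogue of (21) for unequal spins, where the local velocity varies over the sphere.
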